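\documentclass[reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{que}{Question}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\I}{\mathcal{I}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\PSH}{\mathrm{PSH}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Descending chains of multiplier ideal sheaves]
{Descending chains of multiplier ideal sheaves and adjoint ideal sheaves on compact complex manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that on every compact complex manifold, the multiplier ideal sheaves of quasi-plurisubharmonic functions with a common lower curvature bound satisfy the descending chain condition. It follows that jumping numbers do not cluster, that log canonical centers are finite in number, and that the adjoint ideal sheaf defined by power weights is coherent. Each of these statements is false locally.
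\end{abstract}

\maketitle

\section{Introduction}

Adjoint ideal sheaves relate the multiplier ideal sheaves on a manifold to those on a divisor in it (see \cite[\S9.3.E]{La04}).

Let $X$ be a connected complex manifold of dimension $n$ and $\varphi$ a quasi-plurisubharmonic (quasi-psh) function on $X$. The multiplier ideal sheaf $\I(\varphi)$ consists of the holomorphic germs $f$ with $|f|^2e^{-\varphi}$ locally integrable. It is coherent by Nadel's theorem. For a simple normal crossing divisor $D=\{h_1\cdots h_p=0\}$ and $\alpha>1$, Guenancia \cite{Gue12} (with $\alpha=2$) and Kim \cite{Kim15} defined a sheaf $Adj^{\alpha}_D(\varphi)$ by requiring
$$|f|^2e^{-(1+\eps)\varphi}\prod_{k}|h_k|^{-2}(-\log|h_k|)^{-\alpha}$$
to be locally integrable for some $\eps>0$. Guenancia proved coherence when $D$ is smooth, $e^{\varphi}$ is H\"older continuous and $\varphi|_D\not\equiv-\infty$. In \cite{GL16}, Guan and Li showed that in general the zero set of this sheaf is not even analytic. Other analytic versions are studied in \cite{Chan,Li20}.

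One may try to repair the definition by trading the logarithms for small powers.

\begin{defn}\label{def}
Let $D$ be a reduced divisor with local equation $h$. We denote by $Adj^{-}_D(\varphi)$ the sheaf of holomorphic germs $f$ for which there are $\eps>0$ and a neighborhood on which $|f|^2|h|^{-2t}e^{-(1+\eps)\varphi}$ is locally integrable for all $0\le t<1$.
\end{defn}

This sheaf contains $Adj^{\alpha}_D(\varphi)$. It is the algebraic adjoint ideal when $D$ is smooth and $\varphi$ has analytic singularities whose polar set contains no component of $D$. It is still not coherent: the integral in Step 1 of \cite{GL16} diverges with a positive power of $|z_1|$ to spare, so the same example gives the same non-analytic zero set.

The cause is that the descending chain $\I((1+\eps)\varphi+t\log|h|^2)$ need not stabilize as $t\uparrow1$. Ascending chains of multiplier ideal sheaves are controlled by the Noetherian property and by the strong openness theorem of Guan and Zhou \cite{GZ15}. Descending chains are not, and they also produce the cluster points of jumping numbers found in \cite{GL20,KS20}. These examples live on open subsets of $\mathbb{C}^n$, which leads to the following question.

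\begin{que}\label{que}
Can such an infinite descending chain occur on a compact complex manifold?
\end{que}

Our main result says that it cannot. For a Hermitian form $\omega$, let $\PSH(X,\omega)$ be the set of quasi-psh functions $\varphi\not\equiv-\infty$ with $dd^c\varphi\ge-\omega$, where $dd^c=\frac{\sqrt{-1}}{2\pi}\partial\bar\partial$.

\begin{thm}\label{main}
Let $(X,\omega)$ be a compact Hermitian manifold and $\varphi_k\in\PSH(X,\omega)$, $k\geq1$. If
$$\I(\varphi_1)\supset\I(\varphi_2)\supset\I(\varphi_3)\supset\cdots,$$
then $\I(\varphi_k)$ is independent of $k$ for large $k$.
\end{thm}

The functions $\varphi_k$ need not be monotone or convergent, and $X$ need not be K\"ahler.

For projective $X$ the statement is known. By Siu's global generation theorem \cite{Siu98}, a single ample line bundle $L$ makes all the sheaves $L\otimes\I(\varphi_k)$ globally generated, so the chain becomes a chain of subspaces of $H^0(X,L)$. Hacon \cite{Hac04} used this argument to attach a multiplier ideal to a pseudo-effective divisor. On compact K\"ahler manifolds, multiplier ideals along convergent sequences of singularity types have been compared up to a factor $1+\eps$ in the exponent (see \cite{Xia26}). A general compact complex manifold has neither ample line bundles nor K\"ahler classes.

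Write $c_x(\varphi)=\sup\{t\geq0:\I(t\varphi)_x=\OO_{X,x}\}$. A \emph{jumping number} of $\varphi$ is a number $t>0$ at which $t\mapsto\I(t\varphi)$ is not locally constant.

\begin{cor}\label{jump}
Let $\varphi,\psi$ be quasi-psh functions on a compact complex manifold $X$, and let $c>0$. Then there are only finitely many distinct sheaves $\I(\psi+t\varphi)$ with $0\le t\le c$. In particular:
\begin{enumerate}
\item $\varphi$ has finitely many jumping numbers in $(0,c]$;
\item the sheaf $\bigcap_{0\le t<c}\I(t\varphi)$ is coherent;
\item the set $\{x:c_x(\varphi)<c\}$ is analytic, and $x\mapsto c_x(\varphi)$ takes finitely many values in $(0,c]$.
\end{enumerate}
\end{cor}

The analyticity of $\{c_x(\varphi)\le c\}$ is a local fact \cite{DK01}. With a strict inequality it requires compactness.

We next settle the coherence problem for $Adj^-_D$ on compact manifolds.

\begin{thm}\label{adj}
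Let $X$ be a compact complex manifold, $D$ a reduced divisor and $\varphi$ a quasi-psh function.
\begin{enumerate}
\item The sheaf $Adj^{-}_D(\varphi)$ is coherent.
\item Suppose that $D$ is smooth and that the generic Lelong number of $\varphi$ along each component of $D$ is zero. Then there are $m\in\mathbb{N}$ and $c>1$ such that $Adj^{-}_D(\varphi)$ is the algebraic adjoint ideal of $\I(m\varphi)^{c/m}$ along $D$. If $\tilde\varphi$ is a weight with analytic singularities of type $\I(m\varphi)^{c/m}$, there is an exact sequence
$$0\to\I(\varphi)\otimes\OO_X(-D)\to Adj^{-}_D(\varphi)\to\I(\tilde\varphi|_D)\to0 .$$
\end{enumerate}
\end{thm}

Part (2) allows $\varphi|_D\equiv-\infty$. Restricting approximants of $\varphi$ in place of $\varphi$ is also the idea behind the trace operator of Darvas and Xia \cite{DX24} on compact K\"ahler manifolds. The change of weights is necessary: Remark \ref{example} shows that $Adj^\alpha_D(\varphi)$ can fail to be coherent even on $(\mathbb{P}^1)^3$.

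For a prime divisor $E$ over $X$, let $A(E)$ be its log discrepancy. Let $\nu_E(\varphi)$ be the generic Lelong number of $\varphi$ along $E$, normalized by $\nu_E(\log|f|^2)=\mathrm{ord}_Ef$. Following Kim and Koll\'ar \cite{KK23}, we call $\varphi$ \emph{log canonical} if $\I(t\varphi)=\OO_X$ for all $0\le t<1$. An irreducible analytic set $Z$ is then a \emph{log canonical center} if there are prime divisors $E_i$ with center $Z$ and $A(E_i)-\nu_{E_i}(\varphi)\to0$.

\begin{cor}\label{lc}
A log canonical quasi-psh function on a compact complex manifold has finitely many log canonical centers.
\end{cor}

In the K\"ahler case we also obtain an effective form of Theorem \ref{main}, by a different argument.

\begin{thm}\label{eff}
Let $(X,\omega)$ be a compact K\"ahler manifold. There is a constant $C$ such that, for every $m\ge1$, each chain $\I(\varphi_0)\supsetneq\cdots\supsetneq\I(\varphi_N)$ with $\varphi_j\in\PSH(X,m\omega)$ has length $N\le Cm^n$.
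\end{thm}

The exponent $n$ is optimal (Remark \ref{sharp}). We do not know whether a uniform bound holds without the K\"ahler assumption.

The proof of Theorem \ref{main} is a Noetherian induction on the set where the chain still moves. Determinants of jets of $L^2$ holomorphic functions give psh functions on a component of that set, whose singularities increase with $k$. Compactness yields one limit that is more singular than all of them, and the poles of this limit cut out a smaller set.

\section{Proof of main results}

Let $(X,\omega)$ be a compact Hermitian manifold. We scale the Riemannian distance so that $\dist\le1$, and put $\dist(\cdot,\emptyset)=1$. We write $a\lesssim b$ if $a\le Cb$ with $C$ independent of the point, and $a\asymp b$ if also $b\lesssim a$.

For a coherent ideal sheaf $\fb$, let $V(\fb)$ be its zero set, and let $|\fb|$ be a continuous function locally comparable to the norm of a finite system of generators. Directly from the definition of $\I(\varphi)$,
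\begin{equation}\label{closed}
|\fb|\lesssim|\I(\varphi)|\quad\Longrightarrow\quad\fb\subset\I(\varphi).
\end{equation}

Besides resolution of singularities and H\"ormander's $L^2$ estimate, we use the following classical facts (see \cite{Dem12} for the first two).
\begin{itemize}
\item[(a)] (Nadel) On a relatively compact coordinate ball, the holomorphic functions with $\int|f|^2e^{-\varphi}<\infty$ generate $\I(\varphi)$.
\item[(b)] (Skoda) If $f,g_1,\dots,g_p$ are holomorphic germs on a $d$-dimensional manifold and $|f|^2|g|^{-2(d+2)}$ is locally integrable, then $f\in(g_1,\dots,g_p)$.
\item[(c)] On a compact manifold, ascending chains of coherent ideal sheaves and descending chains of analytic sets are stationary.
\item[(d)] (\L ojasiewicz) On a compact manifold, $\dist(\cdot,V(\fb))^N\lesssim|\fb|$ for some $N$.
\end{itemize}

Fix finitely many coordinate unit balls $U_i$, each relatively compact in its chart, and concentric balls $U_i''\Subset U_i'\Subset U_i$ such that the $U_i''$ cover $X$. Put
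$$B_i(\varphi)=\Big\{f\in\OO(U_i):\int_{U_i}|f|^2e^{-\varphi}\,\omega^n\le1\Big\}.$$

Let $\ell,r\ge0$ be integers. For $x\in U_i$, let $j_xf$ be the vector of Taylor coefficients of $f$ at $x$ of order at most $\ell$. For a coherent ideal sheaf $\fb$, let $\rho(\fb,x)$ be the dimension of the image of $\fb_x$ in $\OO_{X,x}/\mathfrak{m}_x^{\ell+1}$.

If $F=(F_1,\dots,F_p)$ generates $\fb$ on an open subset of $U_i$, let $M_F(x)$ be the matrix with columns
$$j_x\big((z-x)^\beta F_l(z)\big),\qquad|\beta|\le\ell,\quad1\le l\le p.$$
It is holomorphic in $x$ and has rank $\rho(\fb,x)$. We denote the vector of its $r\times r$ minors by $\Lambda^rM_F$. Finally, set
$$G_{\varphi,i}(x)=\sup\big\{|j_xf_1\wedge\cdots\wedge j_xf_r|:f_1,\dots,f_r\in B_i(\varphi)\big\},\qquad x\in U_i.$$
For $r=0$, both $\Lambda^rM_F$ and $G_{\varphi,i}$ are equal to $1$.

The first lemma is a version for jets of Demailly's comparison of local Bergman kernels \cite{Dem92}.

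\begin{lem}\label{jets}
Let $m\ge1$ and $\varphi\in\PSH(X,m\omega)$.
\begin{enumerate}
\item $G_{\varphi,i}$ is continuous, and $\log G_{\varphi,i}$ is psh or identically $-\infty$. Moreover, $G_{\varphi,i}(x)>0$ if and only if $\rho(\I(\varphi),x)\ge r$.
\item $G_{\varphi,i}\le e^{Cm}G_{\varphi,j}$ on $U_i'\cap U_j'$, where $C$ is independent of $m$ and $\varphi$.
\item If $F$ generates an ideal sheaf containing $\I(\varphi)$ near $x_0\in U_i$, then $G_{\varphi,i}\lesssim|\Lambda^rM_F|$ near $x_0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Since $\varphi$ is bounded above, $B_i(\varphi)$ is locally uniformly bounded. Hence $G_{\varphi,i}$ is the supremum of the norms of a locally equicontinuous family of holomorphic maps. The last assertion follows from (a).

(2) We work in the coordinates $z$ of $U_j$. Choose $\delta>0$ such that $\{|z-x|\le2\delta\}\subset U_i\cap U_j$ for all $x\in U_i'\cap U_j'$. Let $\chi$ be a cut-off function supported in this ball and equal to $1$ on $\{|z-x|\le\delta\}$. For a suitable fixed constant $C_0$, the function
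$$\Phi=\varphi+C_0m|z|^2+(n+\ell)\log|z-x|^2$$
is psh on $U_j$. Given $f\in B_i(\varphi)$, H\"ormander's estimate gives a solution of $\bar\partial u=f\bar\partial\chi$ on $U_j$ with
$$\int_{U_j}|u|^2e^{-\Phi}\le C_1\int_{U_j}|f\bar\partial\chi|^2e^{-\Phi}\le C_2.$$
Here $C_1,C_2$ are independent of $x,f,\varphi$ and $m$. The function $u$ is holomorphic near $x$ and vanishes there to order greater than $\ell$. So $\chi f-u$ has the same $\ell$-jet at $x$ as $f$, and it lies in $e^{C_3m}B_j(\varphi)$. The change of coordinates acts on $\ell$-jets over $U_i'\cap U_j'$ by matrices that are bounded together with their inverses. This proves (2).

(3) Apply Cartan's Theorem B and the open mapping theorem on a small ball around $x_0$. Every $f\in B_i(\varphi)$ can then be written as $\sum a_lF_l$, where the $a_l$ are bounded on a smaller ball independently of $f$. Expanding the $a_l$ at $x$ gives $j_xf=M_F(x)v$, with $|v|$ bounded uniformly in $f$ and in $x$ near $x_0$. Taking exterior products proves (3).
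\end{proof}

\begin{lem}\label{unif}
Let $g=(g_1,\dots,g_p)\not\equiv0$ be holomorphic on a connected manifold $\Omega$, and let $K\subset\Omega$ be compact. There is a constant $C$ with the following property. If $u\le0$ is psh on $\Omega$ and $u\le\log|g|^2+O(1)$ locally, then $u\le\log|g|^2+C$ on $K$.
\end{lem}

\begin{proof}
Let $\mu$ be a log resolution of the ideal $(g_1,\dots,g_p)$. Cover $\mu^{-1}(K)$ by finitely many closed coordinate polydisks, near each of which $|g\circ\mu|\asymp|s|$ for a monomial $s$. The function $u\circ\mu-\log|s|^2$ is psh outside $\{s=0\}$ and locally bounded above, so it extends to a psh function. On the distinguished boundary of the polydisk it is at most the constant $-\log|s|^2$. By the maximum principle, the same bound holds on the whole polydisk.
\end{proof}

\medskip\noindent
\textbf{\emph{Proof of Theorem} \ref{main}.} Write $\I_k=\I(\varphi_k)$. Call an analytic set $Y\subset X$ \emph{admissible} if there are integers $k_0,N\ge1$ such that
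\begin{equation}\label{adm}
\dist(z,Y)^N|\I_{k_0}|(z)\le C_k|\I_k|(z)\qquad(z\in X,\ k\ge k_0)
\end{equation}
for some constants $C_k$. The exponent $N$ is independent of $k$. The constants may depend on $k$, as may those implicit in $\lesssim$ below.

The set $X$ is admissible, so by (c) there is a minimal admissible set $Y$. If $Y=\emptyset$, then \eqref{closed} gives $\I_{k_0}=\I_k$ for all $k\ge k_0$, as required. Assume that $Y\ne\emptyset$, and fix $k_0,N$ as in \eqref{adm}. Let $Z$ be an irreducible component of $Y$, of dimension $d$, and let $\pi:W\to Z$ be a resolution of singularities. Thus $W$ is a connected compact manifold.

\medskip
Step 1. \emph{Choice of $\ell$ and $r$.}

Let $\Gamma\subset W\times X$ be the graph of $\pi$, with ideal sheaf $\mathcal{G}$, and put $\mathcal{J}=\I_{k_0}\cdot\OO_{W\times X}$. By the Artin--Rees lemma, at each point of $\Gamma$ we have
\begin{equation}\label{AR}
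\mathcal{G}^{\ell+1}\cap\mathcal{J}\subset\mathcal{G}^N\mathcal{J}
\end{equation}
for all large $\ell$. Both sides are coherent, so the inclusion persists near that point. Since $\Gamma$ is compact, we can fix one $\ell$ for which \eqref{AR} holds along all of $\Gamma$.

The integers $\max_{x\in Z}\rho(\I_k,x)$ are non-increasing in $k$. Hence they are equal to a constant $r$ for all $k\ge k_1$, where $k_1\ge k_0$. We use these $\ell$ and $r$ from now on.

\medskip
Step 2. \emph{A lower bound for the minors that is common to all $k$.}

We construct a nonzero coherent ideal sheaf $\fa\subset\OO_W$ with the following property. If $k\ge k_1$, $y_0\in W$, $\pi(y_0)\in U_i'$ and $F$ generates $\I_k$ near $\pi(y_0)$, then
\begin{equation}\label{minor}
|\fa|(y)\lesssim|\Lambda^rM_F(\pi(y))|\qquad\text{near }y_0 .
\end{equation}
If $d=0$, take $\fa=\OO_W$. Suppose that $d\ge1$.

For $k\ge k_1$, the set $\{x\in Z:\rho(\I_k,x)<r\}$ is a proper analytic subset of $Z$. By Lemma \ref{jets}(1), the functions
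$$u_{k,i}=2\log G_{\varphi_k,i}\circ\pi-c_k$$
are psh on $W_i=\pi^{-1}(U_i')$ and are not identically $-\infty$ on any component. We fix the constants $c_k$ by the condition
\begin{equation}\label{norm}
\max_i\ \sup_{\pi^{-1}(\overline{U_i''})}u_{k,i}=0 .
\end{equation}
By Lemma \ref{jets}(2),
\begin{equation}\label{overlap}
u_{k,i}\le u_{k,j}+C\qquad\text{on }W_i\cap W_j,
\end{equation}
with $C$ independent of $k$. As the $U_j''$ cover $X$, it follows that $u_{k,i}\le C$ on $W_i$.

We now apply the compactness theorem for psh functions and pass to a subsequence. On each component of each $W_i$, the sequence $(u_{k,i})_k$ either converges in $L^1_{loc}$ to a psh function $u_i$, or tends to $-\infty$ locally uniformly. By \eqref{overlap}, the alternative that holds near a given point does not depend on $i$. Since $W$ is connected, the same alternative holds everywhere. Since $W$ is compact, \eqref{norm} excludes the second one.

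The limits satisfy $u_i\le u_j+C$ on $W_i\cap W_j$. Therefore the multiplier ideal sheaves $\I((d+2)u_i)$ glue to a nonzero coherent ideal sheaf $\fa$ on $W$.

Let $k,y_0,F$ be as in \eqref{minor}, and put $g=\Lambda^rM_F\circ\pi$ on a small connected neighborhood of $y_0$. For $k'\ge k$ we have $\I_{k'}\subset\I_k$, so Lemma \ref{jets}(3) gives $u_{k',i}\le\log|g|^2+O(1)$ locally. Apply Lemma \ref{unif} to $u_{k',i}-C$. It shows that
$$u_{k',i}\le\log|g|^2+C'$$
on a fixed neighborhood of $y_0$, with $C'$ independent of $k'$. The same inequality then holds almost everywhere for $u_i$. Thus $|f|^2|g|^{-2(d+2)}$ is locally integrable for every $f\in\fa_{y_0}$, and $f\in(g)$ by (b). This proves \eqref{minor}.

\medskip
Step 3. \emph{Comparison of $\I_{k_1}$ and $\I_k$.}

We claim that for every $k\ge k_1$,
\begin{equation}\label{cramer}
|\fa|(y)\,|\I_{k_1}|(z)\lesssim|\I_k|(z)+\dist(z,\pi(y))^N|\I_{k_0}|(z)\qquad\text{on }W\times X.
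\end{equation}
By compactness it suffices to prove this locally. Away from $\Gamma$ it follows from $\I_{k_1}\subset\I_{k_0}$.

Consider a point $(y_0,x_0)\in\Gamma$ with $x_0\in U_i'$. Let $F$ generate $\I_k$ near $x_0$, and let $f\in\I_{k_1,x_0}$. For $x\in Z$ near $x_0$, the matrix obtained by adjoining the column $j_xf$ to $M_F(x)$ has rank at most $\rho(\I_{k_1},x)\le r$.

Let $\Delta$ be an $r\times r$ minor of $M_F\circ\pi$, formed with the columns $(\beta_a,l_a)$, $1\le a\le r$. Let $\lambda_a$ be the minor obtained from $\Delta$ by replacing its $a$-th column with the corresponding entries of $j_{\pi(y)}f$. All minors of size $r+1$ of the enlarged matrix vanish. So by Cramer's rule, for each $y$ near $y_0$, the holomorphic function
$$\Psi(y,z)=\Delta(y)f(z)-\sum_{a=1}^r\lambda_a(y)\,(z-\pi(y))^{\beta_a}F_{l_a}(z)$$
has zero $\ell$-jet in $z$ at $z=\pi(y)$. This means that $\Psi\in\mathcal{G}^{\ell+1}$. Also $\Psi\in\mathcal{J}$, because $f$ and the $F_l$ lie in $\I_{k_0}$. By \eqref{AR}, $\Psi\in\mathcal{G}^N\mathcal{J}$. Hence
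$$|\Delta(y)|\,|f(z)|\lesssim|\I_k|(z)+\dist(z,\pi(y))^N|\I_{k_0}|(z)$$
near $(y_0,x_0)$. Sum over the minors $\Delta$ and over generators $f$ of $\I_{k_1}$. Together with \eqref{minor}, this gives \eqref{cramer}.

\medskip
Step 4. \emph{A smaller admissible set.}

The set $Z'=\pi(V(\fa))$ is analytic by Remmert's theorem, and it is a proper subset of $Z$. By (d) and the Lipschitz continuity of $\pi$, there is $N'\ge N$ such that
\begin{equation}\label{loj}
\dist(\pi(y),Z')^{N'}\lesssim|\fa|(y)\qquad(y\in W).
\end{equation}
Neither $Z'$ nor $N'$ depends on $k$. Let $Y'\subsetneq Y$ be the union of $Z'$ and the irreducible components of $Y$ other than $Z$. Let $k\ge k_1$ and $z\in X$.

If $\dist(z,Y)\ge\frac12\dist(z,Y')$, then \eqref{adm} gives
$$\dist(z,Y')^{N'}|\I_{k_1}|(z)\lesssim\dist(z,Y)^N|\I_{k_0}|(z)\lesssim|\I_k|(z).$$

Otherwise, a point of $Y$ nearest to $z$ does not belong to $Y'$, so it has the form $\pi(y)$. It satisfies $\dist(\pi(y),Z')\ge\frac12\dist(z,Y')$. By \eqref{loj}, \eqref{cramer} and \eqref{adm},
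\begin{align*}
\dist(z,Y')^{N'}|\I_{k_1}|(z)&\lesssim|\fa|(y)\,|\I_{k_1}|(z)\\
&\lesssim|\I_k|(z)+\dist(z,Y)^N|\I_{k_0}|(z)\lesssim|\I_k|(z).
\end{align*}

Thus $Y'$ is admissible, with the integers $k_1$ and $N'$. This contradicts the minimality of $Y$.
\hfill$\Box$

\bigskip\noindent
\textbf{\emph{Proof of Corollary} \ref{jump}.} We may assume that $\varphi\le0$, so that $\I(\psi+t\varphi)$ decreases in $t$. After multiplying $\omega$ by a constant, $\psi+t\varphi\in\PSH(X,\omega)$ for all $t\in[0,c]$.

If there were infinitely many distinct sheaves, there would be a monotone sequence $t_k\in[0,c]$ with the $\I(\psi+t_k\varphi)$ pairwise distinct. An increasing sequence contradicts Theorem \ref{main}, and a decreasing one contradicts (c).

Assertions (1) and (2) follow at once. For (3), note that
$$\{x:c_x(\varphi)<c\}=\bigcup_{t<c}V(\I(t\varphi)),$$
and that each finite value $c_x(\varphi)$ is a jumping number.
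\hfill$\Box$

\bigskip\noindent
\textbf{\emph{Proof of Theorem} \ref{adj}.} Assume that $\varphi\le0$. Let $\psi=\log|s_D|^2\le0$, where $s_D$ is the canonical section of $\OO_X(D)$, measured in a smooth Hermitian metric.

\medskip
Step 1. \emph{Coherence.}

By Corollary \ref{jump}, for each $\eps>0$ there is $t_\eps\in(0,1)$ such that
$$\A_\eps:=\bigcap_{0\le t<1}\I((1+\eps)\varphi+t\psi)=\I((1+\eps)\varphi+t_\eps\psi).$$
The sheaves $\A_\eps$ are therefore coherent, and they increase as $\eps\downarrow0$. By (c), there is $\eps_0>0$ such that $\A_\eps$ is independent of $\eps\in(0,\eps_0]$. This sheaf is $Adj^-_D(\varphi)$, which proves (1).

\medskip
Step 2. \emph{Reduction to analytic singularities.}

Let $D$ and $\varphi$ be as in (2). By strong openness \cite{GZ15} and (c), we may shrink $\eps_0$ so that $\I((1+\eps_0)\varphi)=\I(\varphi)$. Put $\eps=\eps_0/3$ and $c=1+2\eps$, and let
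$$\varphi_m=\tfrac1m\log|\I(m\varphi)|^2,\qquad\text{normalized so that }\varphi_m\le0.$$
The function $e^{m(\varphi_m-\varphi)}$ is integrable by the definition of $\I(m\varphi)$. By Demailly's approximation theorem \cite[Proposition 3.1]{Dem92}, $\varphi\le\varphi_m+O(1)$.

We claim that for large $m$,
\begin{equation}\label{equi}
\I(c\varphi_m+t\psi)\subset\I((1+\eps)\varphi+t\psi)\qquad(0\le t\le t_\eps).
\end{equation}
The argument is the usual one for equisingular approximation. Put $\lambda=c/(1+\eps)>1$. Choose conjugate exponents $p,p'>1$ with $p't_\eps<1$, so that $e^{-t\psi}\in L^{p'}$. Take $m$ so large that $(m-p(1+\eps))\lambda\ge m$.

On $\{\varphi\ge\lambda\varphi_m\}$ we have $e^{-(1+\eps)\varphi}\le e^{-c\varphi_m}$. On $\{\varphi<\lambda\varphi_m\}$ we have
$$e^{-p(1+\eps)\varphi}\le e^{-m\varphi+(m-p(1+\eps))\lambda\varphi_m}\le e^{m(\varphi_m-\varphi)}.$$
So $e^{-(1+\eps)\varphi-t\psi}$ is integrable on the second set, by H\"older's inequality. This proves \eqref{equi}.

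Put $\tilde\varphi=c\varphi_m$. Taking $t=t_\eps$ in \eqref{equi} gives $Adj^-_D(\tilde\varphi)\subset\A_\eps$, and taking $t=0$ gives $\I(\tilde\varphi)\subset\I(\varphi)$. Conversely,
$$(1+\eps_0)\varphi\le\frac{1+\eps_0}{c}\,\tilde\varphi+O(1),\qquad\frac{1+\eps_0}{c}>1.$$
This gives $\A_{\eps_0}\subset Adj^-_D(\tilde\varphi)$ and $\I((1+\eps_0)\varphi)\subset\I(\tilde\varphi)$. Therefore
\begin{equation}\label{same}
Adj^-_D(\tilde\varphi)=Adj^-_D(\varphi),\qquad\I(\tilde\varphi)=\I(\varphi).
\end{equation}

\medskip
Step 3. \emph{The exact sequence.}

Put $\fb=\I(m\varphi)$ and $\gamma=c/m$. Each component of $D$ contains points where the Lelong number of $\varphi$ is arbitrarily small. By Skoda's integrability theorem, $V(\fb)$ contains no component of $D$.

Let $\mu:X'\to X$ be a log resolution of $\fb$ and $D$ that is an isomorphism outside $V(\fb)$. Write $\fb\cdot\OO_{X'}=\OO_{X'}(-P)$ and $\mu^*D=D'+Q$, where $D'$ is the strict transform. Every component of $Q$ occurs in $P$, and no component of $D'$ does. Hence, for small $\eps'>0$ and all $t<1$ close enough to $1$,
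$$\lfloor(1+\eps')\gamma P+t(D'+Q)\rfloor=\lfloor\gamma P\rfloor+Q.$$
It follows that
$$Adj^-_D(\tilde\varphi)=\mu_*\OO_{X'}(K_{X'/X}-\lfloor\gamma P\rfloor-Q).$$
This is the algebraic adjoint ideal of $\fb^\gamma$ along $D$. Restriction to $D$ maps that ideal onto $\I(\tilde\varphi|_D)$, with kernel $\I(\tilde\varphi)\otimes\OO_X(-D)$; see \cite[\S9.5.A]{La04}, and \cite[\S2]{Gue12} for complex manifolds. Now (2) follows from \eqref{same}.
\hfill$\Box$

\bigskip\noindent
\textbf{\emph{Proof of Corollary} \ref{lc}.} We may assume that $\varphi\le0$ and $\varphi\in\PSH(X,\omega)$. Suppose that there are infinitely many log canonical centers. Then there are distinct ones $Z_1,Z_2,\dots$ of the same dimension.

Let $\psi_j\le0$ be a quasi-psh function with $\psi_j=\log|\I_{Z_j}|^2+O(1)$, where $\I_{Z_j}$ is the ideal sheaf of $Z_j$. Choose $\eps_j>0$ with $\eps_j\psi_j\in\PSH(X,2^{-j}\omega)$. Choose a prime divisor $E_j$ with center $Z_j$ and $A(E_j)-\nu_{E_j}(\varphi)<\eps_j$. Finally, choose an increasing sequence $t_j\in(0,1)$ with $A(E_j)-t_j\nu_{E_j}(\varphi)<\eps_j$. The functions
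$$\varphi_k=t_k\varphi+\sum_{j\le k}\eps_j\psi_j$$
form a decreasing sequence in $\PSH(X,2\omega)$.

Outside $Z_1\cup\dots\cup Z_k$ we have $\I(\varphi_k)=\I(t_k\varphi)=\OO_X$. For $j\le k$ we have
$$\nu_{E_j}(\varphi_k)\ge t_j\nu_{E_j}(\varphi)+\eps_j>A(E_j).$$
By a change of variables near a general point of $E_j$, the function $e^{-\varphi_k}$ is not locally integrable along $Z_j$. Thus $V(\I(\varphi_k))=Z_1\cup\dots\cup Z_k$. These sets increase strictly, which contradicts Theorem \ref{main}.
\hfill$\Box$

\bigskip\noindent
\textbf{\emph{Proof of Theorem} \ref{eff}.} We combine Demailly's gluing of Bergman kernels \cite{Dem92} with a degree estimate of the kind used by Ein and Lazarsfeld \cite{EL99}.

\medskip
Step 1. \emph{A global potential for $\I(\varphi)$.}

Let $\varphi\in\PSH(X,m\omega)$, and take $\ell=0$ and $r=1$ in Lemma \ref{jets}. The psh functions $v_i=2\log G_{\varphi,i}$ satisfy $v_i\le v_j+C_1m$ on $U_i'\cap U_j'$. By (a) and Lemma \ref{jets}(3), they are locally equal to $\log|\I(\varphi)|^2+O(1)$.

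Fix smooth functions $\theta_i:X\to[-1,0]$, equal to $0$ on $U_i''$ and to $-1$ near $X\setminus U_i'$. Put
$$u(x)=\max_{i:\,x\in U_i'}\big(v_i(x)+C_1m\,\theta_i(x)\big).$$
Near a point of $\partial U_i'\cap U_j''$, the $i$-th term does not exceed the $j$-th. Hence $u\in\PSH(X,C_2m\omega)$, with $C_2$ independent of $m$ and $\varphi$, and $u=\log|\I(\varphi)|^2+O(1)$.

\medskip
Step 2. \emph{Each strict inclusion lowers a volume by a definite amount.}

Write $\I_j=\I(\varphi_j)$. Let $\mu:X'\to X$ be a composition of blow-ups with smooth centers such that $\I_j\cdot\OO_{X'}=\OO_{X'}(-E_j)$ for $0\le j\le N$. Then $X'$ is K\"ahler and $0\le E_j\le E_{j+1}$. Let $w$ be the class of $\mu^*\omega$.

By Step 1, the class $P_j=C_2mw-E_j$ contains a closed positive current with locally bounded potentials. It is therefore nef \cite{Dem92}. The nef classes $H_j=P_j+w$ satisfy
\begin{equation}\label{tele}
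H_j^n-H_{j+1}^n=(E_{j+1}-E_j)\cdot\sum_{a=0}^{n-1}H_j^aH_{j+1}^{n-1-a}\ge(E_{j+1}-E_j)\cdot H_{j+1}^{n-1}.
\end{equation}

The map $\mu$ factors through the normalized blow-up of $\I_{j+1}$. On that blow-up there is a prime divisor along which $\I_j$ vanishes to smaller order than $\I_{j+1}$. Indeed, otherwise normality would give $|\I_j|\lesssim|\I_{j+1}|$, and then $\I_j=\I_{j+1}$ by \eqref{closed}. The strict transform $S\subset X'$ of this divisor is a component of $E_{j+1}-E_j$.

Let $Z=\mu(S)$ and $d=\dim Z$. The form $\mu^*\omega^{d+1}$ vanishes on $S$, so
$$S\cdot H_{j+1}^{n-1}\ge S\cdot P_{j+1}^{n-1-d}\cdot w^d=S\cdot(-E_{j+1})^{n-1-d}\cdot w^d=\delta\int_Z\omega^d .$$
Here $\delta$ is the degree of $\OO(-E_{j+1})$ on a general fiber of $S\to Z$. This line bundle comes from a relatively ample one on the normalized blow-up, so $\delta$ is a positive integer. By Lelong's inequality, $\int_Z\omega^d\ge c_0$ for a constant $c_0>0$ depending only on $(X,\omega)$.

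Thus $H_j^n-H_{j+1}^n\ge c_0$. The computation \eqref{tele}, with the divisors $0$ and $E_0$, also gives $H_0^n\le(C_2m+1)^nw^n$. Since $H_N^n\ge0$, we obtain
$$Nc_0\le(C_2m+1)^n\int_X\omega^n.$$
This proves the theorem.
\hfill$\Box$

\begin{rem}\label{sharp}
Let $\varphi$ be a quasi-psh function equal to $\log\max_i|z_i|^{2/a_i}$ near a point, where $a_1,\dots,a_n>0$ are rationally independent. A monomial $z^b$ lies in $\I(t\varphi)$ at that point if and only if $t<\sum a_i(b_i+1)$. So for large $m$, the number of jumping numbers in $(0,m]$ is at least a positive constant times $m^n$. The exponent in Theorem \ref{eff} therefore cannot be lowered.
\end{rem}

\begin{rem}
Corollary \ref{lc} fails locally, by a variant of the example in \cite{GL16}. On the unit bidisk, let
$$\varphi=\log|z_1|^2+\sum_{k\ge2}2^{-k}\log\big(|z_1|^2+|z_2-\tfrac1k|^{2^{k+1}}\big).$$
For every $K\ge2$,
$$\varphi\ge(1+2^{-K})\log|z_1|^2+\sum_{2\le k\le K}\log|z_2-\tfrac1k|^2,$$
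so $\varphi$ is log canonical. The exceptional divisor $E$ of the blow-up of $(0,\frac1k)$ with weights $(2^k,1)$ has $A(E)=\nu_E(\varphi)=2^k+1$. Hence all the points $(0,\frac1k)$ are log canonical centers.
\end{rem}

\begin{rem}\label{example}
Theorem \ref{adj}(1) is false for the logarithmic weights. Let $X=(\mathbb{P}^1)^3$ and $D=\{z_1=0\}$. For $p\in\mathbb{C}$, put
$$\tau_p(z)=\log\frac{|z-p|^2}{(1+|z|^2)(1+|p|^2)}\le0.$$
Let $\Sigma=\{0\}\cup\{\frac1k:k\ge2\}$, and let $(p_j)_{j\ge1}$ be a sequence in $\Sigma\setminus\{0\}$ that takes every value infinitely often.

Start with $c_1=\eps_0=1$. For $j\ge1$, first choose $c_{j+1}>c_j+1$ so large that $T_j=c_{j+1}/\eps_{j-1}$ satisfies $e^{c_{j+1}/4}\ge T_j^{\,j}$. Then choose $0<\eps_j<\eps_{j-1}/2$ with $\log(1/\eps_j)\ge jc_{j+1}$. Define
$$\varphi=\max\Big\{4\tau_0(z_3),\ \sup_{j\ge1}\big(2\tau_{p_j}(z_2)+\eps_j\tau_0(z_1)-c_j\big)\Big\}.$$
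Each function $\max\{\varphi,-c_J\}$ is a finite maximum with a uniform lower curvature bound, so $\varphi$ is quasi-psh. It is locally bounded outside $\{z_1=z_3=0\}$, and $\varphi|_D=4\tau_0(z_3)\not\equiv-\infty$. Fix $\alpha>1$.

On the set
$$\big\{T_j\le-\tau_0(z_1)\le T_j+1,\quad2\tau_{p_j}(z_2)\le-c_{j+1},\quad4\tau_0(z_3)\le-c_{j+1}\big\}$$
we have $\varphi\le-c_{j+1}$. The $z_2$-disk and the $z_3$-disk here have areas comparable to $e^{-c_{j+1}/2}$ and $e^{-c_{j+1}/4}$. So the integral of $e^{-\varphi}|z_1|^{-2}(-\log|z_1|)^{-\alpha}$ over this set is at least a constant times
$$e^{c_{j+1}/4}\,T_j^{-\alpha}\ge T_j^{\,j-\alpha}.$$
Letting $j\to\infty$ with $p_j$ fixed shows that $\{0\}\times\Sigma\times\{0\}$ lies in the zero set of $Adj^\alpha_D(\varphi)$, which is closed.

Near a point $(0,z_2,0)$ with $z_2\notin\Sigma$, the functions $\tau_{p_j}$ are uniformly bounded below. If $T=-\tau_0(z_1)$ lies in $[1/\eps_{j-1},1/\eps_j]$ with $j\ge2$, then
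$$-\varphi\le C+c_j\le C+\frac{\log T}{j-1}.$$
Thus $-\varphi\le o(\log T)$ as $T\to\infty$, and $e^{-2\varphi}|z_1|^{-2}(-\log|z_1|)^{-\alpha}$ is integrable near that point.

The zero set of $Adj^\alpha_D(\varphi)$ is therefore exactly $\{0\}\times\Sigma\times\{0\}$, and this sheaf is not coherent. On the other hand, $\varphi\ge\eps_j\tau_0(z_1)-C_j$ for every $j$, with suitable constants $C_j$. Hence all Lelong numbers of $\varphi$ vanish and $Adj^-_D(\varphi)=\OO_X$.
\end{rem}

\end{document}
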